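\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\Box$\smallskip}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\qed}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\bar\tau}

\begin{document}

\title{Sex Selects for Mixability:\\ Multiplicative Updates on a Random Fitness Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The mixability theory holds that selection under sex favors alleles whose fitness, averaged over all genetic partners, is high. On random fitness landscapes the evidence for this has been numerical. We prove it by determining the whole course of the weak selection dynamics, that is, of multiplicative updates in a coordination game, for two genes with $n\to\infty$ alleles each, independent random fitnesses, and a uniform initial population. At a time of order $\sqrt n\,\log\log n/\sqrt{\log n}$ a single allele abruptly takes over its gene, and its mixability is $1-o(1)$ times the largest of all. The population then performs best response dynamics, taking its $k$th step at time $n^{k+o(1)}$. The mixable allele belongs to the final genotype with probability tending to exactly $1/2$. Without sex the surviving alleles have ordinary mixability, and allele frequencies stay nearly uniform for much longer, until time $n^{1-o(1)}$. The proof reduces the system to one scalar equation per allele and follows these equations into a finite-time singularity.
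\end{abstract}

\section{Introduction}

Population genetics has been able to write down the effect of one generation of selection since the time of Fisher. Predicting the effect of many generations is harder. Without sex there is no difficulty, since the fittest genotype wins. With sex genotypes are taken apart as fast as they are formed, and it is not clear what distinguishes the alleles that prevail.

Livnat, Papadimitriou, Dushoff and Feldman \cite{mix} proposed an answer: sex favors {\em mixability}, the average fitness of an allele over all genotypes containing it. For two genes the fitnesses form a matrix, and the claim is that sex favors rows and columns with large averages rather than large entries. They supported this with simulations on random matrices, and it was later proved for some special symmetric ones \cite{jtb}.

Chastain, Livnat, Papadimitriou and Vazirani \cite{clpv,pnas} then showed that under weak selection the genes play a coordination game by multiplicative updates. In each generation an allele is boosted by its average fitness against the {\em current} population. This describes one step. The current population keeps changing, and the allele that does best against it need not be one that was mixable to begin with. Meir and Parkes \cite{mp} argued that the accompanying regret bounds say nothing beyond what convergence already implies. Mehta, Panageas and Piliouras \cite{mpp} proved that, in a generic game and from almost every starting point, the dynamics ends at a pure Nash equilibrium. But a random $n\times n$ game has about $n/2$ of these, and their theorem does not say which one is reached, or when. Basins of attraction have been computed for particular small games \cite{pp}. To our knowledge the original prediction has remained unproved on the random landscapes for which it was made.

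{\em Here we prove this prediction, and determine how long its effect lasts.} We use the random landscapes of \cite{clpv}, with a density bounded above and below, and start from the uniform population. Time is measured in units of $1/s$ generations, where $s$ is the selection strength. As the number $n$ of alleles per gene grows, the following happens with probability tending to one.

\begin{itemize}
\item The population stays close to uniform until an explicit time $t_*$ of order $\sqrt n\,\log\log n/\sqrt{\log n}$.
\item Within a further time $o(t_*)$, one allele rises from frequency $n^{-1+o(1)}$ to $1-o(1)$.
\item {\em The mixability of this allele is asymptotically maximal.} The best of the $2n$ alleles is $\sqrt{2\log n}$ standard deviations above the mean, and the winner is within $O(\log\log n)$ standard deviations of it.
\item The winner holds its gene until at least time $n^{2-o(1)}$. Meanwhile the other gene settles on the winner's best partner.
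\end{itemize}

The mechanism is a feedback loop. An allele that is $z$ standard deviations above the mean starts to grow at rate $z$, on a suitable clock. As it grows it promotes the partners it works well with, and they promote it in turn. Its logarithmic weight obeys roughly $u''=e^u$ with $u'(0)=z$, and so blows up at time about $\log(2z^2)/z$. For the most mixable alleles this time is so short that the rest of the population has barely moved.

To make this rigorous we compare the system with one from which a single allele has been removed. This is the cavity method of statistical physics \cite{mpv}, known as leave-one-out analysis in the study of gradient descent \cite{ma}. Mean-field equations for random replicator and learning dynamics appear in \cite{od,gf}, and rigorous ones for other disordered systems in \cite{bg,ccm}. Those theories describe a typical coordinate. Our outcome is decided by one extreme coordinate, inside a singularity, and we must also rule out a close finish between two contenders.

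\subsection*{Mixability in the Long Run}

The authors of \cite{mix} stressed that their mechanism acts during the transient. Does anything of it remain at the end? In Section 4 we show that after the sweep the genes take turns switching to their best responses, with each step slower than the previous one by a factor of about $n$. The number $K$ of times that an established allele is replaced satisfies $\Pr[K\ge k]\to 1/(k+1)!$. So {\em the mixable allele survives forever with limiting probability one half.} In the other half of the cases, neither final allele has mixability comparable to the maximum. The factorial law is familiar from greedy adaptive walks \cite{orr}; see also \cite{dg} on best responses in random potential games. What is new is that multiplicative updates follows such a walk, and where the walk begins.

The same analysis bears on diversity. It was hoped in \cite{clpv} that sex would preserve diversity, because equilibria with large supports abound. This was doubted in \cite{bnp}, and the eventual loss of diversity was established in \cite{mpp,nb}. One might still expect sex to delay the loss. On these landscapes it hastens it: one gene is taken over at time $n^{1/2+o(1)}$, while an asexual population keeps all allele frequencies nearly equal until time $n^{1-o(1)}$.

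\section{Background}

We consider an infinite haploid population with two genes, each having $n$ alleles. Genotype $ij$ has fitness $w_{ij}=1+sB_{ij}$. If $p_{ij}$ is its frequency, $x_i$ and $x_j$ are the frequencies of its two alleles, and $r\in(0,1]$ is the recombination rate, one generation acts by
\begin{equation}\label{exact}
p_{ij}\ \longmapsto\ w_{ij}\,\big((1-r)p_{ij}+r\,x_ix_j\big)/\bar w ,
\end{equation}
where $\bar w$ normalizes the sum to one. For $r=1$ the allele frequencies follow the multiplicative updates rule of \cite{clpv}.

We treat all $2n$ alleles alike. Two distinct alleles of the same gene are {\em rivals}, and alleles of different genes are {\em partners}. We regard $B$ as a symmetric $2n\times 2n$ matrix, with $B_{ab}=0$ unless $a$ and $b$ are partners. As $s\to0$, with $t$ equal to $s$ times the number of generations, (\ref{exact}) becomes the continuous form of multiplicative updates \cite{nagy,nhb}:
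\begin{equation}\label{rep}
\frac{dx_a}{dt}=x_a(f_a-\bar f),\qquad f_a=\sum_b B_{ab}x_b,\qquad x_a(0)=\frac1n .
\end{equation}
Here $\bar f$ is the mean of $f_a$ over either gene. We work with (\ref{rep}), and return to (\ref{exact}) in Corollary \ref{transfer}.

\subsection*{Random Landscapes and Probabilistic Tools}

The $n^2$ entries of the landscape are independent. They have a common even density on $[-1,1]$, bounded above and below by positive constants, with variance $\sigma^2$. The uniform distribution is an example. The {\em mixability} of $a$ is $\frac1n\sum_bB_{ab}$. We use its standardized version, and one abbreviation:
$$Z_a=\frac{1}{\sigma\sqrt n}\sum_bB_{ab},\qquad L=\sqrt{2\log n}.$$

The letters $c,C$ denote positive constants that may change from line to line, and $n$ is always large. An event holds {\em with high probability} if its probability tends to one. It holds {\em overwhelmingly} if its failure probability can be made smaller than any prescribed power of $1/n$ by the choice of constants. Polynomially many overwhelming events may be intersected. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

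Besides the inequalities of Hoeffding and Bernstein, we use four known results.
\begin{itemize}
\item An $l\times l$ matrix with independent centered entries in $[-1,1]$ has norm at most $C(\sqrt l+v)$ with probability at least $1-2e^{-v^2}$ \cite[Theorem 4.4.5]{ver}.
\item If $\alpha\in\mathbb R^n$ has independent centered entries of variance $1/n$ and size $O(n^{-1/2})$, and $Q$ is a fixed matrix, then overwhelmingly $|\alpha^TQ\alpha-\frac1n{\rm tr}\,Q|\le CL\|Q\|/\sqrt n$. This is a case of the Hanson--Wright inequality \cite{rv}.
\item Uniformly for $0\le z\le 2L$, $\Pr[Z_a\ge z]$ is $1+o(1)$ times the standard Gaussian tail at $z$ (Cram\'er; see \cite[XVI.7]{fel}).
\item A family of subsets of an $N$-set that contains no chain of $k+1$ sets has at most $k\binom{N}{\lfloor N/2\rfloor}$ members (Erd\H os \cite{erd}).
\end{itemize}

\section{Selection for Mixability}

Our main result is the following.

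\begin{thm}\label{main}
Fix $\epsilon>0$ and let
$$t_*=\frac{\sqrt n\,\log\log n}{\sigma\sqrt{2\log n}}.$$
With high probability there is an allele $a_0$ such that:
\begin{enumerate}
\item $\max_aZ_a=L+O(1)$ and $Z_{a_0}\ge L-C\log\log n$.
\item For $t\le(1-\epsilon)t_*$ every allele has frequency $n^{-1+o(1)}$, and the distribution of each gene is within $o(1)$ of uniform in total variation.
\item For $(1+\epsilon)t_*\le t\le n^{2-\epsilon}$ we have $x_{a_0}(t)=1-o(1)$.
\end{enumerate}
\end{thm}

The proof takes up this section. We first remove the normalization from (\ref{rep}) by a change of clock. Define the {\em weight} of $a$ as $X_a=e^{u_a}$, where $u_a=\int_0^tf_a$. The total weight $W$ of a gene satisfies $dW/dt=\bar fW$, so it is the same for both genes, and $x_a=X_a/W$. Put $A=B/(\sigma\sqrt n)$ and $d\tau=\sigma\sqrt n\,dt/W$. With primes denoting $d/d\tau$, we obtain the Lotka--Volterra system
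\begin{equation}\label{lv}
u'=AX,\qquad u(0)=0 .
\end{equation}
Let $A_a$ be column $a$ of $A$, so that $Z_a=A_a\cdot\one$. Let $A^a$ be $A$ with row and column $a$ set to zero. The {\em reduced system} $X^a=e^{u^a}$ is the solution of (\ref{lv}) with $A^a$ in place of $A$. It is independent of $A_a$.

We fix three parameters:
$$\tb=\frac{3\log L}{L},\qquad M=\exp(L^{5/4}),\qquad \Theta=L^{3/2}.$$
For all constants $c,C$ we have $e^{CL\log L}\ll M^c$ and $M^C\ll e^{\Theta}=n^{o(1)}$. Overwhelmingly, for all sets $S$ of alleles and all alleles $a$,
\begin{equation}\label{static}
\begin{gathered}
\|A\|\le C,\qquad \|A_{S\times S}\|\le CL\sqrt{|S|/n},\qquad \|A_a\|\ge\tfrac12,\qquad |Z_a|\le CL,\\
\#\{b:|Z_b|>L^{4/5}\}\le ne^{-\Theta}.
\end{gathered}
\end{equation}
The second bound follows from the norm estimate of Section 2 and a union bound over $S$. For the last, $\Pr[|Z_b|>L^{4/5}]\le 2\exp(-L^{8/5}/3)$, and the $Z_b$ within one gene are independent. We assume (\ref{static}) from now on. Its first two bounds are inherited by every $A^a$.

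\subsection*{One Equation per Allele}

For a solution of (\ref{lv}) or of a reduced system, let $\mu(\tau)\ge1$ be the largest weight seen up to time $\tau$. Call the solution {\em calm} on $[0,\tau]$ if
$$\tau\le\tb,\qquad \mu(\tau)\le5M,\qquad \int_0^\tau\sqrt\mu\le L^{4/3},$$
and the set $S$ of alleles with $|u_b|>1$ at some time in $[0,\tau]$ has at most $ne^{-\Theta}$ members.

A direct use of Gronwall's inequality would amplify perturbations by $\exp(C\int\mu)$, which is far too much. The next lemma replaces $\mu$ by $\sqrt\mu$, using the fact that heavy alleles hardly interact with one another.

\begin{lem}\label{calm}
On an interval where a solution is calm, let $D={\rm diag}(X)$, and let $\Phi(\tau,\omega)$, for $\omega\le\tau$, be the propagator of the linearized equation $\xi'=AD\xi$ (with $A^a$ for a reduced system). Then
$$\|\Phi\|\le\exp(CL^{4/3})=n^{o(1)},\qquad \|X-\one\|\le C\tb\sqrt n,\qquad \|\Phi-I\|_F\le C\tb\sqrt n .$$
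\end{lem}

\begin{proof}
Off $S$ all weights are at most $e$, and (\ref{static}) gives $5M\|A_{S\times S}\|\le1$. Let $p$ and $q$ be the norms of the parts of $\xi$ on and off $S$. Almost everywhere, $p'\le p+Cq$ and $q'\le C\mu p+Cq$. Hence $E=\sqrt\mu\,p+q$ satisfies
$$E'\le\Big(C\sqrt\mu+\frac{\mu'}{2\mu}\Big)E,$$
and integration gives the first bound.

Since $5M\sqrt{|S|}=o(\tb\sqrt n)$, we have $\|X\|\le C\sqrt n$, and so $\|u\|\le C\tb\sqrt n$. Off $S$ we have $|X_b-1|\le2|u_b|$, which gives the second bound. Finally,
$$\|D\Phi\|_F\le e\|\Phi\|_F+5M\sqrt{|S|}\,\|\Phi\|\le C\big(\|\Phi-I\|_F+\sqrt n\big),$$
and the third bound follows from $\partial_\tau\Phi=AD\Phi$ and Gronwall's inequality.
\end{proof}

Let $[0,\tau^a]$ be the longest interval on which $X^a$ is calm. Define
$$h_a=A_a\cdot X^a,\qquad J_a(\tau)=\int_0^\tau X_a .$$
Thus $h_a$ is the growth rate that $a$ would have if it did not affect the others.

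\begin{lem}\label{cavity}
Overwhelmingly, the following holds for every $a$. On $[0,\tau^a]$ we have $|h_a-Z_a|\le C\log L$. There is a kernel $G^a(\tau,\omega)=1+O(\tb)$, determined by $A^a$, such that as long as $\tau\le\tau^a$ and $X_a$ has not exceeded $n^{1/10}$,
\begin{gather}
|u_b-u^a_b|\le n^{-1/4}\quad\text{for all } b\ne a,\label{close}\\
\Big|u_a'(\tau)-h_a(\tau)-\int_0^\tau G^a(\tau,\omega)X_a(\omega)\,d\omega\Big|\le n^{-1/4}.\label{scalar}
\end{gather}
Moreover, the vector $\rho$ with $\rho_a=0$ and $\rho_b=u_b-u_b^a-J_aA_{ab}$ for $b\ne a$ then satisfies $\|\rho\|\le n^{o(1)}(1+\int_0^\tau J_a)$.
\end{lem}

\begin{proof}
Condition on $A^a$, and let $D$ and $\Phi$ belong to $X^a$. Set
$$G^a(\tau,\omega)=\frac1n\sum_{b\text{ partner of }a}X^a_b(\tau)\,\Phi_{bb}(\tau,\omega).$$
This is $1+O(\tb)$ by Lemma \ref{calm} and Cauchy--Schwarz. The Hoeffding and Hanson--Wright inequalities, applied to $A_a$, give overwhelmingly
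$$|A_a\cdot(X^a-\one)|\le CL\tb,\qquad \|\Phi A_a\|_\infty\le n^{-1/2+o(1)},\qquad |A_a^TD(\tau)\Phi A_a-G^a|\le n^{-1/2+o(1)}.$$
These hold first on a grid of times of mesh $n^{-10}$, and then at all times in $[0,\tau^a]$, because the time derivatives are at most $n^2$. The first inequality is the claim about $h_a$.

Let $\delta=u-u^a$, with coordinate $a$ set to zero, and let $Q_b=X^a_b(e^{\delta_b}-1-\delta_b)$. Then $\delta'=A^aD\delta+X_aA_a+A^aQ$. By variation of constants, $\delta=\delta^{(1)}+\delta^{(2)}$, where
$$\delta^{(1)}=\int_0^\tau\Phi(\tau,\omega)A_aX_a(\omega)\,d\omega,\qquad \delta^{(2)}=\int_0^\tau\Phi(\tau,\omega)A^aQ(\omega)\,d\omega .$$
Since $J_a\le n^{1/10}$, we have $\|\delta^{(1)}\|_\infty\le n^{-2/5+o(1)}$. As long as $\|\delta^{(2)}\|\le n^{-1/4}$,
$$\|Q\|\le CM\big(\sqrt n\,\|\delta^{(1)}\|_\infty^2+\|\delta^{(2)}\|^2\big)\le n^{-3/10+o(1)},$$
and therefore $\|\delta^{(2)}\|\le n^{-3/10+o(1)}$. By continuity this last bound holds throughout, which proves (\ref{close}). Next,
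$$u_a'=h_a+A_a\cdot D\delta^{(1)}+A_a\cdot(D\delta^{(2)}+Q).$$
The second term equals $\int G^aX_a$ up to $n^{-2/5+o(1)}$, and the third is at most $n^{-3/10+o(1)}$ in absolute value. This proves (\ref{scalar}). Finally $\rho'=A^aD\rho+A^a(J_aDA_a+Q)$, and variation of constants bounds $\rho$.
\end{proof}

Wherever (\ref{scalar}) holds we have $u_a'=Z_a+O(\log L)+(1+O(\tb))J_a$. Since $dX_a/dJ_a=u_a'$, integration yields a Riccati equation:
\begin{equation}\label{ric}
J_a'=X_a=1+\big(Z_a+O(\log L)\big)J_a+\big(1+O(\tb)\big)J_a^2/2 .
\end{equation}
We record some consequences, all valid on an interval $[0,\tau_e]$ on which (\ref{scalar}) holds. From $u_a'\ge-CL$ and (\ref{ric}),
\begin{equation}\label{crude}
L^{-C}\le X_a\le C(L+J_a)^2 .
\end{equation}
There is a constant $C_1$ such that
\begin{equation}\label{large}
\text{once } J_a\ge C_1L,\ \text{the weight } X_a \text{ increases and } J_a^2/4\le X_a\le J_a^2 .
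\end{equation}
In that range $(1/J_a)'\le-1/4$, and therefore
\begin{equation}\label{back}
J_a(\tau)\le C_1L+4/(\tau_e-\tau)\qquad\text{for }\tau<\tau_e .
\end{equation}

\begin{lem}\label{boot}
Let $T$ be the first time that some weight reaches $4M$, or $\tb$ if this is earlier. Overwhelmingly, $X$ is calm on $[0,T]$ and $T\le\tau^a$ for all $a$, so that (\ref{close})--(\ref{back}) hold for all alleles on $[0,T]$. The same is true with any reduced system in the role of $X$.
\end{lem}

\begin{proof}
Let $\tau_e=\min(T,\min_a\tau^a)$. Lemma \ref{cavity} applies to every allele on $[0,\tau_e]$. By (\ref{crude}) and (\ref{back}),
$$\sqrt{\mu(\tau)}\le C\min\big(\sqrt M,\ L+1/(\tau_e-\tau)\big),\qquad\text{so}\qquad \int_0^{\tau_e}\sqrt\mu\le CL^{5/4}.$$
If $|Z_b|\le L^{4/5}$, then $|u_b'|\le2L^{4/5}$ as long as $|u_b|\le1$, so $|u_b|=o(1)$ on $[0,\tau_e]$. With (\ref{static}), this shows that $X$ is calm on $[0,\tau_e]$ with room to spare. By (\ref{close}) so is every $X^a$. If $\tau_e<T$, every $X^a$ would stay calm slightly beyond $\tau_e$, which contradicts the definition of $\tau_e$.

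The proofs of Lemma \ref{cavity} and of this lemma apply equally when one allele is removed at the outset. A column then lacks at most one entry, which changes the $Z_b$ and the kernels by $n^{-1/2+o(1)}$ at most. A union bound covers all $2n$ reduced systems.
\end{proof}

\subsection*{The Race}

Let $a_0$ be the first allele whose weight reaches $M$, and let $\tau_1$ be the time at which it does so. Ties are broken arbitrarily.

\begin{lem}\label{first}
With high probability $|\max_aZ_a-L|\le1$, $\tau_1=(2+o(1))(\log L)/L$, and $Z_{a_0}\ge L-C_2\log L$ for a constant $C_2$.
\end{lem}

\begin{proof}
The first claim follows from Cram\'er's estimate and independence within each gene. For $z\ge L/2$ and $g=1+O(\tb)$, put $\Delta=\sqrt{z^2-2g}$ and
$$F(z,g)=\int_0^\infty\frac{dJ}{1+zJ+gJ^2/2}=\frac1\Delta\log\frac{z+\Delta}{z-\Delta}=\frac{\log(2z^2)}{z}+O\Big(\frac{\log L}{L^2}\Big).$$
Applying (\ref{ric}) to the most mixable allele gives
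$$\tau_1\le F(L-C\log L,\,1-C\tb)<\tb ,$$
since otherwise that allele would blow up before $\tau_1$. Now apply (\ref{ric}) to $a_0$, and set $z=\max(Z_{a_0}+C\log L,\,L/2)$. By (\ref{crude}) and (\ref{large}), $J_{a_0}(\tau_1)\ge\sqrt M$, so
$$\tau_1\ge F(z,\,1+C\tb)-2/\sqrt M .$$
On $[L/2,L]$ the derivative of $\log(2z^2)/z$ is at most $-c(\log L)/L^2$. The two bounds therefore force $z\ge L-C\log L$. As also $z\le L+C\log L$, they give the stated value of $\tau_1$.
\end{proof}

Call $a$ a {\em candidate} if $Z_a\ge z_0:=L-C_2\log L$. We next show that the race among the candidates is not close. Let $T^a$ be the first time that a weight of $X^a$ reaches $2M$, or $\tb$ if this is earlier. It is determined by $A^a$, and $T^a\le\tau^a$ by Lemma \ref{boot}. Put $T^a_-=T^a-n^{-1/100}$.

\begin{lem}\label{gap}
With high probability $X_{a_0}$ reaches $n^{1/10}$ at a time $\tau_2\le T_-^{a_0}$, and $\tau_2-\tau_1=O(M^{-1/2})$.
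\end{lem}

\begin{proof}
Let $E_a$ be the event that the overwhelming events above hold, that $X_a\le n^{1/10}$ on $[0,T^a_-]$, and that $X_a(T^a_-)\ge M/2$.

Suppose that $a=a_0$ does not reach $n^{1/10}$ by time $T_-^a$. We claim that $E_a$ occurs. By (\ref{close}), $T^a>\tau_1$. If $T^a_-\ge\tau_1$, the claim follows from (\ref{large}). Otherwise $\tau_1-T_-^a\le n^{-1/100}$, and it follows from $|u_a'|\le CM$ on $[0,\tau_1]$. So it suffices to prove that
\begin{equation}\label{sum}
\sum_a\Pr[E_a\text{ and }Z_a\ge z_0]\to0 .
\end{equation}
The bound on $\tau_2-\tau_1$ then comes from (\ref{back}).

\medskip\noindent{\em A small advantage is decisive.} Fix $a$ and $A^a$, and let $\eta=M^{-1/10}$. We show that two values of $A_a$ cannot both lie in $E_a$ if their growth rates satisfy $\tilde h_a\ge h_a+\eta$ throughout $[0,T^a_-]$. Suppose they do, and let $w=\tilde u_a-u_a$. The two systems share the kernel $G^a\ge1/2$. So by (\ref{scalar}), as long as $w\ge0$,
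$$w'\ge\frac\eta2+\frac12\int_0^\tau X_aw .$$
Hence $w$ is nonnegative and increasing, and $y=J_a^{-1}\int_0^\tau X_aw$ lies in $[0,w]$.

By (\ref{crude}), $J_a$ needs time at least $c/L$ to reach $C_1L$, and at that moment $w\ge c\eta/L$. From then on use $\ell=\log J_a$ as the variable. By (\ref{large}),
$$\frac{dy}{d\ell}=w-y,\qquad \frac{dw}{d\ell}\ge\frac y2,\qquad\text{so}\qquad \frac{d}{d\ell}\Big(w+\frac y4\Big)\ge\frac14\Big(w+\frac y4\Big).$$
At time $T_-^a$ we have $J_a\ge c\sqrt M$, and thus $w\ge\eta M^{1/8}L^{-C}\gg\log n$. This contradicts $\tilde X_a\le n^{1/10}$.

\medskip\noindent{\em Counting.} Given $A^a$, choose a set $I$ of $\lfloor n/L^2\rfloor$ partners $b$ of $a$ with $X^a_b\ge1/e$ throughout $[0,\tau^a]$. Calmness makes this possible. Overwhelmingly, the entries of $A_a$ in $I$ contribute at most $C$ to $Z_a$, and $N\ge cn/L^2$ of them have $|B_{ab}|\ge1/2$. By Bernstein's inequality, the entries outside $I$ contribute at least $z_0-C$ with probability at most $n^{-1}e^{CL\log L}$.

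Condition on everything except the signs of those $N$ entries, which are independent and uniform. Changing $k=\lceil e\sigma\eta\sqrt n\,\rceil$ of them from minus to plus raises $h_a$ by at least $\eta$ at all times. So the sign patterns in $E_a$ contain no chain of $k+1$ patterns. By Erd\H os's theorem, $E_a$ has conditional probability at most $Ck/\sqrt N\le CL\eta$. The sum in (\ref{sum}) is therefore at most $e^{CL\log L}M^{-1/10}+o(1)=o(1)$.
\end{proof}

\subsection*{The Sweep}

For the rest of this section write $a=a_0$ and $J=J_a$. Let $\theta=J/(\sigma\sqrt n)$, so that $JA_{ab}=\theta B_{ab}$. The response of the other gene now ceases to be linear. It remains simple: the weight of each partner $b$ is multiplied by about $e^{\theta B_{ab}}$.

\begin{lem}\label{sweep}
With high probability $\theta$ reaches $\Theta$ at a time $\tau_3\le\tau_2+n^{-1/20+o(1)}$. Throughout $[\tau_2,\tau_3]$,
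$$1/M\le X_b\,e^{-\theta B_{ab}}\le6M\qquad\text{for all }b\ne a .$$
\end{lem}

\begin{proof}
On $[\tau_2,\tau_2+n^{-1/100}]$, Lemmas \ref{boot} and \ref{gap} give $L^{-C}\le X^a_b\le2M$ and $|(u_b^a)'|\le n^{o(1)}$. With $\rho$ as in Lemma \ref{cavity}, define vectors $Y$ and $R$, both zero at $a$, by
$$Y_b=X_b^a(e^{\theta B_{ab}}-1),\qquad R_b=X_b^ae^{\theta B_{ab}}(e^{\rho_b}-1).$$
Then $X_b=X_b^a+Y_b+R_b$ for $b\neq a$, and consequently
$$\rho'=A^a(Y+R),\qquad \frac{dX_a}{dJ}=h_a+A_a\cdot Y+A_a\cdot R .$$
At time $\tau_2$ we have $n^{1/20}\le J\le2n^{1/20}$, and $\|\rho\|_\infty=o(1)$ by (\ref{close}). Also $\int_0^{\tau_2}J\le C\log n$ by (\ref{back}), so $\|\rho\|\le n^{o(1)}$.

Follow the system from $\tau_2$ for as long as
$$\theta\le\Theta,\qquad \tau\le\tau_2+n^{-1/100},\qquad \|\rho\|_\infty\le1,\qquad \|\rho\|\le n^{1/100}.$$
In this range $\|Y\|\le n^{o(1)}J$ and $\|R\|\le n^{o(1)}\|\rho\|$. Also $dX_a/dJ$ is bounded, so the solution cannot blow up. We show that the last three conditions hold with room to spare.

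Since $v(e^{v}-1)\ge v^2e^{-|v|}$, we have $A_a\cdot Y\ge L^{-C}e^{-\Theta}\|A_a\|^2J$. This dominates the other two terms of $dX_a/dJ$. Hence $J'=X_a\ge n^{-o(1)}J^2$, which gives
$$\tau-\tau_2\le n^{-1/20+o(1)},\qquad \int_{\tau_2}^\tau J\le n^{o(1)} .$$
From $\|\rho'\|\le n^{o(1)}(J+\|\rho\|)$ we then get $\|\rho\|\le n^{o(1)}$.

It remains to bound $\rho_b'=A_b\cdot Y+A_b\cdot R$ for $b\ne a$. The second term is at most $n^{o(1)}$ in absolute value. The first vanishes if $b$ is a partner of $a$. If $b$ is a rival, let $\varphi$ be the moment generating function of an entry and write
$$A_b\cdot Y=\sum_{j\text{ partner of }a}A_{bj}X_j^a\big(e^{\theta B_{aj}}-\varphi(\theta)\big)+(\varphi(\theta)-1)(u_b^a)' .$$
For fixed $a$, $b$, $\theta$ and $\tau\le T^a$, and given $A^a$, the sum has independent centered terms. By Hoeffding's inequality it is overwhelmingly at most $CLMe^\Theta$ in absolute value. A union bound and a grid make this uniform in $a,b,\tau$ and $\theta\le\Theta$. So $|\rho_b'|\le n^{o(1)}$, and $\|\rho\|_\infty=o(1)$.

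The only condition that can end the interval is therefore $\theta\le\Theta$. The stated bounds follow from $X_b=X^a_be^{\theta B_{ab}+\rho_b}$.
\end{proof}

We now return to the clock $t$. Say that an allele {\em reigns} when its weight is at least $e^{L^3}$ times that of each rival. Its rivals then have {\em negligible} total frequency, meaning smaller than any power of $1/n$.

\begin{lem}\label{hold}
Measure $t$ from the moment $\tau_3$, and fix $\epsilon>0$. With high probability $x_a=1-o(1)$ on $[0,n^{2-\epsilon}]$, and $a$ reigns on $[n^\epsilon,n^{2-\epsilon}]$.
\end{lem}

\begin{proof}
Overwhelmingly, for every pair of rivals $a,b$ and every $1\le v\le n/L^3$,
\begin{equation}\label{top}
\#\{j:B_{aj}\ge1-1/v,\ B_{bj}\le0\}\ge cn/v,\qquad \sum_je^{v(B_{aj}-1)}\le Cn/v ,
\end{equation}
where $j$ ranges over their partners. Indeed both means are of order $n/v\ge L^3$, so Bernstein's inequality applies to dyadic $v$, and monotonicity does the rest. In particular every allele has an entry of size at least $1-L^3/n$.

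Let $\zeta=1-x_a$ and $v=\Theta+t$, and consider times up to which $\int_0^t\zeta\le1$. A partner $j$ has $|f_j-B_{aj}|\le2\zeta$, so $c/M\le X_je^{-vB_{aj}}\le CM$.

Suppose first that $v\le n/L^3$. By (\ref{top}), $W\ge cne^v/(Mv)$, and for each rival $b$ the partners with $B_{bj}\le0$ have total frequency at least $c/M^2$. So $f_b\le1-c/M^2$, and $X_b\le6M\exp(t-ct/M^2)$. Summing over rivals and dividing by $W$,
$$\zeta\le CM^2\,(\Theta+t)\,e^{-\Theta}\exp(-ct/M^2).$$
Both the supremum and the integral of this bound are $o(1)$.

For larger $v$ we use $f_b\le1$ from that point on, and bound $W$ below by the weight of the best partner of $a$. This gives
$$\zeta\le CnM^2\exp\Big(\frac{tL^3}{n}-\frac{cn}{M^2L^3}\Big),$$
which is at most $\exp(-n^{1-o(1)})$ for $t\le n^{2-\epsilon}$. Thus $\int\zeta$ never reaches $1$ in this range, and the two bounds on $\zeta$ prove the lemma.
\end{proof}

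\noindent{\bf Proof of Theorem \ref{main}:~~}Part 1 is in Lemma \ref{first}. On $[0,\tau_2]$, Lemma \ref{calm} for $X^a$ and (\ref{close}) give $W=(1+o(1))n$. Since $dt=W\,d\tau/(\sigma\sqrt n)$, both $\tau_1$ and $\tau_2$ correspond to $t=(1+o(1))t_*$. Before $\tau_1$ all weights lie in $[L^{-C},M]$ and $\|X-\one\|=o(\sqrt n)$, which gives part 2. On $[\tau_2,\tau_3]$ we have $W\le X_a+6Mn$, so this stage lasts at most $\Theta+n^{9/20+o(1)}=o(t_*)$ on the clock $t$. Part 3 now follows from Lemma \ref{hold}.\qed

\section{Fixation and Diversity}

Starting from $a_0$, let $a_{k+1}$ be the best partner of $a_k$, and write $c_k=B_{a_ka_{k+1}}$. Let $K$ be the least $k$ with $a_{k+2}=a_k$. Almost surely $c_0<\dots<c_K=c_{K+1}$, the alleles $a_0,\dots,a_{K+1}$ are distinct, and the last two form a strict Nash equilibrium.

\begin{thm}\label{after}
For every fixed $k$, $\Pr[K\ge k]\to1/(k+1)!$. For every fixed $\epsilon>0$, with high probability:
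\begin{enumerate}
\item For $1\le k\le K+1$, the allele $a_k$ has frequency $1-o(1)$ throughout $[n^{k+\epsilon},n^{k+2-\epsilon}]$.
\item As $t\to\infty$ the population converges to the genotype $\{a_K,a_{K+1}\}$.
\item For $1\le k\le K+1$ we have $|Z_{a_k}|\le L^{4/5}$.
\end{enumerate}
\end{thm}

The difficulty is that $a_0$ depends on the whole matrix, so the walk does not begin at an independent point. Two lemmas deal with this. Let $H$ be the bipartite graph of entries that are at least $1-L^3/n$. By Bernstein's inequality all its degrees are overwhelmingly $(1+o(1))d$, where the mean degree $d$ is of order $L^3$. In particular the walk stays in $H$.

\begin{lem}\label{law}
For every fixed $k$, $\Pr[K\ge k]\to1/(k+1)!$.
\end{lem}

\begin{proof}
Form $\tilde B$ by independently resampling each entry in $H$ from its conditional distribution on $[1-L^3/n,1]$. Then $\tilde B$ has the same law as $B$. We claim that with high probability it has the same winner, $\tilde a_0=a_0$.

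Bounding the norm by the largest absolute row sum gives $\|\tilde A-A\|\le n^{-3/2+o(1)}$. The difference $\delta=\tilde u-u$ satisfies
$$\delta'=AD\delta+AQ+(\tilde A-A)\tilde X,\qquad Q_b=X_b(e^{\delta_b}-1-\delta_b).$$
Up to time $\min(T,\tilde T)$, Lemma \ref{calm} gives $\|\delta\|\le n^{o(1)}(n^{-1}+\sup\|\delta\|^2)$ as long as $\|\delta\|\le1$. By continuity, $\|\delta\|\le n^{-1+o(1)}$ up to that time. By Lemma \ref{gap} and (\ref{close}), $X_{a_0}(T)=4M$, and no other allele exceeds $3M$ up to time $T$. The same holds for $\tilde a_0$ in the resampled system. Comparing the two systems at time $\min(T,\tilde T)$ proves the claim.

We may therefore start the walk in $B$ from $\tilde a_0$. Given $H$ and $\tilde B$, the values of $B$ on $H$ are independent with a common continuous law. At step $j$ reveal those values at $a_j$ that have not yet been seen. Their number is $d_j=(1+o(1))d$, since at most $j$ were seen before. Given $K\ge j-1$, we have $K\ge j$ exactly when this batch contains a value larger than all earlier ones. Conditionally on the relative order of the earlier values, this has probability $d_j/(d_0+\dots+d_j)=(1+o(1))/(j+1)$. Multiplying over $j=1,\dots,k$ proves the lemma.
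\end{proof}

\begin{lem}\label{path}
Fix $k_0$. With high probability, for all $0\le k\le\min(K+1,k_0)$:
\begin{enumerate}
\item[(a)] $c_k\ge1-L^3/n$, and $c_k$ exceeds every other entry of $a_k$ by at least $e^{-\Theta}/n$.
\item[(b)] If $k\ge1$, $b$ is a rival of $a_k$, $j$ is a rival of $a_{k-1}$, and both $a_kj$ and $jb$ are edges of $H$, then $B_{a_{k-1}b}\le1-e^{-\Theta}$.
\item[(c)] If $k\ge1$, then $|Z_{a_k}|\le L^{4/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove this for the walks from all candidates at once. For a fixed allele $a$ and any event $E$,
$$\Pr[E\text{ and }Z_a\ge z_0]\le e^{-z_0^2}\,\mathbb E\big[e^{z_0Z_a}\one_E\big]\le n^{-1}e^{CL\log L}\,{\Pr}'[E],$$
where $\Pr'$ is the law tilted by $e^{z_0Z_a}$. Under $\Pr'$ the entries are still independent with bounded densities, and only those of $a$ have changed. It suffices to show that the walk from $a$ violates (a), (b) or (c) with $\Pr'$-probability at most $L^Ce^{-\Theta}$. Here $C$ may depend on $k_0$, and we may assume that $H$ has no isolated vertex.

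The expected number of self-avoiding paths in $H$ from $a$ of length at most $k_0+2$ is at most $L^C$. The expected number of such paths closed into a cycle by one more edge of $H$ is at most $L^C/n$, so we may assume there are none.

A violation of (a) gives such a path ending in the edge $a_ka_{k+1}$, or in $a_{k-1}a_k$ when $k=K+1$, together with another entry of $a_k$ within $e^{-\Theta}/n$ of that edge. If this other entry is off the path, the requirement costs a factor $Ce^{-\Theta}$ in the expected count. If it is the preceding edge of the path, the cost is at most $Ce^{-\Theta}$ as well.

A violation of (b) gives the path $a_0,\dots,a_k,j,b$. It does not backtrack, so it is self-avoiding. The entry $B_{a_{k-1}b}$ is off this path, and the requirement on it costs a factor $Ce^{-\Theta}$.

For (c), condition on the edges of a path ending at $a_k$. All but at most two entries of $a_k$ remain independent with the original law. So $|Z_{a_k}|>L^{4/5}$ has conditional probability at most $2\exp(-L^{8/5}/3)\le e^{-\Theta}$.
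\end{proof}

\noindent{\bf Proof of Theorem \ref{after}:~~}Lemma \ref{law} gives the law of $K$ and shows that $K$ is tight. We may thus assume $K+1\le k_0$ for a fixed $k_0$, and use Lemma \ref{path}. Part 3 is then (c).

Measure $t$ from the moment $\tau_3$; this shift by $O(\sqrt n)$ does not affect part 1. We show by induction on $k\le K+1$ that, for every small $\epsilon>0$, the allele $a_k$ reigns on $[n^{k+\epsilon},n^{k+2-\epsilon}]$. The case $k=0$ is Lemma \ref{hold}.

Let $k\ge1$ and suppose that $a_{k-1}$ reigns on $[n^{k-1+\epsilon},t_1]$, where $t_1=n^{k+1-\epsilon}$. At time $0$ all logarithmic weights are $n^{o(1)}$ in absolute value, and they change at rate at most one. So on this interval, for every rival $b$ of $a_k$,
\begin{equation}\label{lead}
u_{a_k}-u_b=t\,\big(c_{k-1}-B_{a_{k-1}b}\big)+O(n^{k-1+\epsilon}).
\end{equation}
By (a), $a_k$ reigns on $[n^{k+2\epsilon},t_1]$, and at time $t_1$ it leads every rival by at least $n^{k-\epsilon-o(1)}$.

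Now consider times $t_1\le t\le n^{k+2-2\epsilon}$ up to which $a_k$ has continued to reign. Let $P$ be the set of its partners $j$ with $B_{a_kj}\ge c_{k-1}$. Partners outside $P$ gain on $a_{k-1}$ at a negligible rate at most, so their total frequency stays negligible. Hence $f_{a_k}\ge c_{k-1}$ up to a negligible error. There are two kinds of rivals $b$.

If $B_{jb}\le c_{k-1}$ for all $j\in P$, then $b$ gains on $a_k$ at a negligible rate at most. Otherwise $B_{jb}>c_{k-1}$ for some $j\in P$, and $j\ne a_{k-1}$ because $c_{k-1}$ is the largest entry of $a_{k-1}$. Then (b) and (\ref{lead}) show that $b$ trails by $n^{k+1-\epsilon-o(1)}$ at time $t_1$. It gains at rate at most $2L^3/n$, and so by at most $n^{k+1-2\epsilon+o(1)}$ in total.

In both cases the lead of $a_k$ stays well above $L^3$. So $a_k$ reigns until $n^{k+2-2\epsilon}$. Since $\epsilon$ is arbitrary, this completes the induction and proves part 1.

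At time $n^{K+3/2}$ both $a_K$ and $a_{K+1}$ reign, and each is the best partner of the other. By (a), while both reign each gains on all its rivals at rate at least $e^{-\Theta}/(2n)$. So both reign forever and their frequencies tend to one.\qed

We can now compare the two modes of reproduction on the same landscape. The asexual dynamics is $p_{ij}(t)\propto e^{tB_{ij}}$.

\begin{cor}\label{compare}
Let $\kappa$ be the larger of the mixabilities of the two alleles that finally survive, divided by the largest mixability of any allele.
\begin{enumerate}
\item With sex, $\kappa$ converges in distribution to a variable equal to $1$ or $0$ with probability $1/2$ each. With high probability some allele has frequency $1-o(1)$ at time $2t_*$.
\item Without sex, $\kappa\to0$ in probability. With high probability all alleles have frequency $(1+o(1))/n$ throughout $[0,n/L^3]$.
\end{enumerate}
\end{cor}

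\begin{proof}
Part 1 follows from Theorems \ref{main} and \ref{after}, since $a_0$ survives exactly when $K=0$.

Without sex the largest entry wins. With high probability it exceeds $1-1/n$. Given its position and value, the other entries are independent and conditioned only to be smaller. So its two alleles have $Z$ bounded in probability, and $\kappa\to0$. The frequency of $a$ is proportional to $\sum_je^{t(B_{aj}-1)}$. The terms lie in $[0,1]$, and for $t\le n/L^3$ the mean of the sum is at least $cL^3$. Bernstein's inequality on a grid of mesh $1/n$ shows that all these sums are $1+o(1)$ times their common mean.
\end{proof}

Finally, the results do not depend on assuming that the population stays on the Wright manifold of product distributions.

\begin{cor}\label{transfer}
Fix $r\in(0,1]$. If $s=s(n)$ tends to zero fast enough, then Theorems \ref{main} and \ref{after} hold for the exact recursion (\ref{exact}) started from the uniform distribution, with $t$ equal to $s$ times the number of generations.
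\end{cor}

\begin{proof}
Let $\gamma=\max_{ij}|p_{ij}/(x_ix_j)-1|$, which is initially zero. Recombination preserves allele frequencies and multiplies $\gamma$ by $1-r$. Selection multiplies every frequency by $1+O(s)$. By induction, $\gamma=O(s/r)$ in all generations. So one generation multiplies $x_a$ by $(1+sf_a+O(s^2/r))/\bar w$.

The logarithms of the frequencies thus follow Euler's scheme for (\ref{rep}), with error $O(s/r)$ per unit time. As $s\to0$ they converge to those of (\ref{rep}), uniformly in $B$ and in $t\le n^{\log n}$. With high probability this range contains all the finite times in the two theorems. Once $s/r\ll e^{-\Theta}/n$, the last paragraph of the proof of Theorem \ref{after} applies to the recursion as well, and gives the same limit.
\end{proof}

\section{Discussion and Open Problems}

On a random landscape sex applies two different criteria in turn. While the population is diverse it selects for mixability, and does so almost optimally. Once diversity is gone, an allele meets essentially one partner, and selection reduces to local search. The second criterion undoes the work of the first in half of all cases.

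This reversal relies on the population being infinite. By the proof of Lemma \ref{hold}, at time $n$ the rivals of $a_0$ have total frequency at most $\exp(-n^{1-o(1)})$, so any allele that displaces $a_0$ has come back from such a frequency. We expect that in a finite population, large enough to follow the sweep but of size polynomial in $n$, the mixable allele is fixed with probability tending to one. Proving this requires control of sampling noise during the race.

Our theorems are asymptotic, and their error terms decay only logarithmically. We make no quantitative claim for small numbers of alleles. We have also taken selection to be weak relative to $n$. For fixed $s$ and $r<1$, fit genotypes persist over several generations, as in the simulations of Neher and Shraiman \cite{ns}. It would be interesting to know which average of an allele's fitnesses decides the race there.

How close to the top is the winner? Theorem \ref{main} and Cram\'er's estimate bound its rank in mixability by $\exp(O(\sqrt{\log n}\,\log\log n))$. A formal expansion of $h_a$ in $\tau$ suggests that the logarithm of the rank is of order $(\log\log n)^2$, so that the single most mixable allele usually loses. We have not proved this.

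The main open problem is the extension to three or more genes. A natural guess is that the genes are taken over one after another, each by an allele that is nearly the most mixable given the earlier winners. Selection under sex would then be running the method of conditional expectations.

\end{document}
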